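\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\SP}{\mathsf{SP}}
\newcommand{\PHP}{\mathsf{PHP}}
\newcommand{\SPHP}{\mathsf{SPHP}}
\newcommand{\LOP}{\mathsf{LOP}}
\newcommand{\TS}{\mathsf{Ts}}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\av}{\mathbf a}
\newcommand{\xv}{\mathbf x}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Short proofs of lower bounds in Stabbing Planes]{Short proofs of lower bounds in Stabbing Planes for combinatorial principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emph{Stabbing Planes} refutes a system of inequalities by branching on integer linear forms. Dantchev, Galesi, Ghani and Martin proved length and depth lower bounds for it from an extension of Sperner's Theorem and from bounds on essential covers of the cube.

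We give short proofs that use neither tool and yield stronger bounds. (1) The \emph{correlation method} proves their main theorem, on almost full self-reducible families, by one use of Cauchy--Schwarz and one induction. The length bound improves from $\Omega(n^{1/4})$ to $\Omega(n^{1/3})$. (2) The \emph{parity method} proves all their lower bounds for specific principles from one fact: $L$ homogeneous equations modulo $2$ lower the dimension of a space by at most $L$. For Tseitin contradictions on the $n\times n$ grid the length bound improves from $\Omega(n^{1.04})$ to $(n-1)^2$.
\end{abstract}

\maketitle

\section{Introduction}

A $\mathsf{DPLL}$ search shows that a formula is unsatisfiable by branching on the values of its variables. In \emph{Stabbing Planes} ($\SP$), introduced by Beame et al.\ \cite{BFI}, the search may branch on any integer linear form, into the cases $\av\xv\ge b$ and $\av\xv\le b-1$. A branch closes when its linear program has no solution. The system models branch-and-cut algorithms and efficiently simulates Cutting Planes. We study the \emph{length} of refutations, which is the number of branchings, and their \emph{depth}. The coefficients may be arbitrarily large.

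\subsection{Previous works and motivations}

The first depth lower bounds for $\SP$ came from communication complexity and apply to lifted formulas \cite{BFI}. Gl\"aser and Pfetsch \cite{GP} later used interpolation to obtain length lower bounds $2^{n^{\Omega(1)}}$ for clique-colouring formulas and for random CNFs of logarithmic width.

For the classical combinatorial principles, Dantchev, Galesi, Ghani and Martin \cite{DGGM} took a geometric route. A branching discards the \emph{slab} $b-1<\av\xv<b$, and a refutation has to discard every fractional solution. They bound the number of slabs needed in two ways.
\begin{enumerate}
\item Their \emph{antichain method} gives the main theorem of \cite[\S3.4]{DGGM}: every almost full, self-reducible family requires length $\Omega(n^{1/4})$. It rests on an estimate for antichains in products of chains, combined with a restriction process run in stages. They apply the theorem to three principles and adapt its proof to a fourth.
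\item Their \emph{covering method} gives length $\Omega(n^{1.04})$ for Tseitin contradictions on the grid. It extracts a sequence of essential covers of the cube \cite{LR} from the refutation and applies a theorem of Yehuda and Yehudayoff \cite{YY} to each.
\end{enumerate}
Sauermann and Xu \cite{SX} have since strengthened the theorem of \cite{YY} and simplified its proof. Their argument still needs Bang's lemma, the Combinatorial Nullstellensatz and a matrix decomposition. Our aim is to prove the lower bounds of \cite{DGGM} from first principles.

\subsection{Contributions and techniques}

We obtain the following bounds on length. Each one implies the $\Omega(\log n)$ depth bound of \cite{DGGM} for the same formulas.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
Formulas & In \cite{DGGM} & Here & \\ \hline
almost full, self-reducible & $\Omega(n^{1/4})$ & $\Omega(n^{1/3})$ & Theorem \ref{thm:main}\\
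$\SPHP_n$ & $\Omega(n^{1/4})$ & exactly $n-3$ & Theorem \ref{thm:sphp}\\
$\PHP^{n+d}_n$, $d$ fixed & $\Omega(n^{1/4})$ & $\Omega(n^2)$ & Theorem \ref{thm:php}\\
Tseitin, complete graph & $\Omega(n^{1/4})$ & $\binom{n-1}{2}$ & Corollary \ref{cor:ts}\\
Tseitin, $n\times n$ grid & $\Omega(n^{1.04})$ & $(n-1)^2$ & Corollary \ref{cor:ts}\\
$\LOP_n$ & $\Omega(n^{(1-\epsilon)/4})$ & $n-3$ & Theorem \ref{thm:lop}
\end{tabular}
\end{center}

The \emph{correlation method}. If a slab contains many points, then its linear form, truncated to the slab, is correlated with every variable it mentions. A bounded function can be correlated with only a few independent variables. So the heaviest slab mentions few variables, and we delete it by a restriction and use induction. The idea of deleting narrow queries by self-reducibility is from \cite{DGGM}. What we remove is the antichain theorem, the stages with their invariant, and the case analysis on wide and narrow queries. Our estimate for one slab is a form of the Littlewood--Offord--Erd\H{o}s inequality \cite{Erd}, and its proof adapts the standard bound on the total influence of a monotone function \cite[Chapter 2]{OD}.

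The \emph{parity method}. A half-integral point avoids a slab whenever the coefficients on its fractional coordinates have an even sum. This is one linear equation modulo $2$, and we solve these equations for all slabs at once. No restrictions and no counting are needed. The parity condition appears in \cite[\S4.1]{DGGM} for a single square of the grid. The closest earlier argument we know is that of Dash and Dubey \cite[\S3]{DD}. They use linear algebra over $\mathbb F_2$ to round a half-integral point so that $t$ given forms become integral, and deduce rank lower bounds for lattice cuts. Our step is to solve the equations inside a subspace adapted to the formula, such as the cycle space of a graph.

Section \ref{sec:prelim} contains the definitions. Section \ref{sec:corr} proves the main theorem and Section \ref{sec:parity} treats the specific principles. These last two sections are independent of each other.

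\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Let $\F$ be a set of linear inequalities with integer coefficients in $N$ variables. A \emph{feasible point} of $\F$ is a point of $[0,1]^N$ satisfying $\F$. We call $\F$ \emph{unsatisfiable} if no feasible point lies in $\{0,1\}^N$.

\subsection{Proof systems}

\begin{definition}[\cite{BFI}]
A \emph{query} is a pair $(\av,b)\in\mathbb Z^N\times\mathbb Z$. An \emph{$\SP$ refutation} of $\F$ is a binary tree with a query at each internal node, whose two outgoing edges carry the inequalities $\av\xv\ge b$ and $\av\xv\le b-1$. For each leaf, no feasible point of $\F$ may satisfy all the inequalities on the path to that leaf. The \emph{length} is the number of internal nodes, and the \emph{depth} is the height of the tree.
\end{definition}

A query \emph{mentions} $x_i$ if $a_i\ne0$, and its \emph{width} is the number of variables it mentions. Its \emph{slab} is the set $\{\xv: b-1<\av\xv<b\}$. As in \cite{DGGM}, we use only the following property of refutations.

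\begin{fact}\label{fact:cover}
The slabs of an $\SP$ refutation of $\F$ cover the feasible points of $\F$.
\end{fact}

\begin{proof}
A point in no slab satisfies one of the two outgoing inequalities at every node. It can therefore be followed down to a leaf, so it is not feasible.
\end{proof}

A refutation of length $L$ has depth at least $\log_2(L+1)$, so it suffices to bound length.

\subsection{Restrictions}

A \emph{restriction} $\rho$ substitutes $0$ or $1$ for some of the variables. It turns $\F$ into a system $\F|_\rho$, and it turns each query into a query on the remaining variables. If some slabs cover the feasible points of $\F$, then the restricted slabs cover those of $\F|_\rho$. If $\rho$ assigns every variable that a query mentions, then the restricted slab is empty, since no integer lies strictly between $b-1$ and $b$.

\section{The correlation method}\label{sec:corr}

Fix a finite set $W\subseteq[0,1]\cap\mathbb Q$ with $|W|\ge2$, and let $\ell$ be a common denominator of its elements. A \emph{word} is a point all of whose coordinates lie in $W$.

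\subsection{Heavy slabs are narrow}

\begin{lem}\label{lem:narrow}
If the slab of a query $(\av,b)$ of width $w$ contains a fraction $p$ of all words, then $p\sqrt w\le4\ell^2$.
\end{lem}

\begin{proof}
Let $f(\xv)=\min\{1,\max\{0,\av\xv-b+1\}\}$. Let $X$ be a uniformly random word and let $\mu$ be the mean of $W$. For each of the $w$ indices $i$ with $a_i\neq0$, put $Z_i=\sgn(a_i)(X_i-\mu)$.

Fix such an $i$, and obtain $Y$ from $X$ by resampling coordinate $i$. Then $Y_i$ is independent of $X$ and has mean $\mu$, and $(X,Y)$ has the same distribution as $(Y,X)$. Hence
\[
\E[f(X)Z_i]=\sgn(a_i)\,\E[f(X)(X_i-Y_i)]
=\tfrac12\,\E\big[\sgn(a_i)\,(f(X)-f(Y))\,(X_i-Y_i)\big].
\]
The last product is never negative, because $f$ is a nondecreasing function of $\av\xv$. With probability at least $p/2$, the word $X$ lies in the slab and $Y_i\ne X_i$. In that case both differences are nonzero multiples of $1/\ell$. So $\E[f(X)Z_i]\ge p/(4\ell^2)$.

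The $Z_i$ are independent, with mean $0$ and $|Z_i|\le1$. Summing over $i$ and using $|f|\le1$ and Cauchy--Schwarz, we get
\[
\frac{wp}{4\ell^2}\le\E\Big[f(X)\sum_iZ_i\Big]\le\Big(\sum_i\E[Z_i^2]\Big)^{1/2}\le\sqrt w.\qedhere
\]
\end{proof}

\subsection{Main theorem}

\begin{definition}[\cite{DGGM}]
Let $\{\F_n\}$ be a family of unsatisfiable systems and let $c>0$ be a constant.
\begin{enumerate}
\item The family is \emph{almost full} if the fraction of words that are feasible for $\F_n$ tends to $1$.
\item The family is \emph{$c$-self-reducible} if, for every set of $v<n/c$ variables of $\F_n$, some restriction $\rho$ assigns these variables, and possibly others, so that $\F_n|_\rho$ is $\F_{n-cv}$ up to renaming.
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:main}
If $\{\F_n\}$ is almost full and $c$-self-reducible, then every $\SP$ refutation of $\F_n$ has length $\Omega(n^{1/3})$, and hence depth $\Omega(\log n)$.
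\end{thm}

\begin{proof}
Choose $n_0\ge0$ so that at least half of the words are feasible for $\F_n$ whenever $n>n_0$, and put $K=64\ell^4$. By Fact \ref{fact:cover} it is enough to show that
\[
\text{if $L$ slabs cover the feasible points of $\F_n$, then } n\le n_0+cKL^3.
\]
Take a counterexample $(n,L)$ with $L$ least. Since $n>n_0$, the slabs cover at least half of the words. So $L\ge1$, and some slab contains at least a fraction $1/(2L)$ of the words. By Lemma \ref{lem:narrow} its query mentions $w\le KL^2<n/c$ variables.

Apply self-reducibility to these variables. This slab becomes empty, so the other $L-1$ restricted slabs cover the feasible points of $\F_{n-cw}$. But
\[
n-cw>n_0+cK(L^3-L^2)\ge n_0+cK(L-1)^3,
\]
so $(n-cw,L-1)$ is a smaller counterexample.
\end{proof}

The statement in \cite{DGGM} also assumes that $0\in W$ and that $\F_n$ has a feasible linear program for large $n$. The first assumption is not needed, and the second follows from almost fullness.

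\section{The parity method}\label{sec:parity}

We regard sets of variables as vectors over $\mathbb F_2$, with symmetric difference as addition.

\begin{definition}
A set $S$ of variables is \emph{fractional} for $\F$ if some feasible point of $\F$ equals $1/2$ on $S$ and is $0$ or $1$ everywhere else.
\end{definition}

\begin{lem}\label{lem:parity}
Suppose that $\F$ has an $\SP$ refutation of length $L$. Then every vector space $\C$ of sets of variables has a subspace of dimension at least $\dim\C-L$ that contains no fractional set. In particular, if every nonempty member of $\C$ is fractional, then $L\ge\dim\C$.
\end{lem}

\begin{proof}
For each query $(\av,b)$, impose on $S\in\C$ the linear equation $\sum_{x_i\in S}a_i\equiv0\pmod2$. The solutions form a subspace of dimension at least $\dim\C-L$. Suppose that a solution $S$ is fractional, witnessed by the point $\xv$. Then $\av\xv$ is an integer for every query. So $\xv$ lies in no slab, contrary to Fact \ref{fact:cover}.
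\end{proof}

\subsection{Simplified Pigeonhole Principle}

\begin{definition}[\cite{DGGM}]
$\SPHP_n$ consists of $\sum_{i=1}^nx_i\ge2$ together with $x_i+x_j\le1$ for all distinct $i,j\in[n]$.
\end{definition}

\begin{thm}\label{thm:sphp}
For $n\ge3$, the shortest $\SP$ refutation of $\SPHP_n$ has length $n-3$.
\end{thm}

\begin{proof}
Every set of at least four variables is fractional: set the other variables to $0$. A subspace of $\mathbb F_2^n$ of dimension at least $4$ projects onto some four coordinates, so it contains such a set. Lemma \ref{lem:parity} with $\C=\mathbb F_2^n$ now gives $n-L\le3$.

For the upper bound, query $x_1,\dots,x_{n-3}$ in turn. Each branch $x_i\ge1$ closes at once, as it forces all other variables to $0$. On the last branch only three variables can be nonzero, and their sum is at most $3/2$.
\end{proof}

\subsection{Lower bounds for the Pigeonhole Principle}

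\begin{definition}
For $m>n$, the system $\PHP^m_n$ has a variable $P_{i,j}$ for each pigeon $i\in[m]$ and hole $j\in[n]$. Its inequalities are $\sum_jP_{i,j}\ge1$ for every $i$, and $P_{i,j}+P_{i',j}\le1$ for every $j$ and all $i\ne i'$.
\end{definition}

\begin{thm}\label{thm:php}
Let $d\ge1$ and $t=\lfloor n/(d+2)\rfloor$. Every $\SP$ refutation of $\PHP^{n+d}_n$ has length at least $\max\{n-1,\ t(t+1)/2\}$.
\end{thm}

\begin{proof}
For $H\subseteq[n]$ of even size, let $S_H=\{P_{i,j}:j\in H\}$. These sets form a space of dimension $n-1$. If $H\neq\emptyset$, then the point that is $1/2$ on $S_H$ and $0$ elsewhere is feasible. Lemma \ref{lem:parity} gives the first bound.

For the second, choose disjoint sets $A_1,\dots,A_t$ of $d+2$ pigeons each, and disjoint pairs of holes $B_1,\dots,B_t$. For a symmetric $t\times t$ matrix $M$ over $\mathbb F_2$, let
\[
S_M=\{P_{i,j}: i\in A_u,\ j\in B_v\text{ for some $u,v$ with }M_{uv}=1\}.
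\]
These sets form a space of dimension $t(t+1)/2$. Suppose that $M$ has $s\ge1$ nonzero rows, and hence $s$ nonzero columns. Setting $S_M$ to $1/2$ satisfies $(d+2)s$ pigeons and uses $2s$ holes. There remain $n+d-(d+2)s\le n-2s$ pigeons. Send them to distinct unused holes with value $1$, and set all other variables to $0$. This point is feasible, so Lemma \ref{lem:parity} applies again.
\end{proof}

\subsection{Lower bounds for Tseitin contradictions}

\begin{definition}
Let $G=(V,E)$ be a graph, and let $\omega:V\to\{0,1\}$ have odd sum. The system $\TS(G,\omega)$ encodes the equations $\sum_{e\ni v}x_e\equiv\omega(v)\pmod2$ for $v\in V$. For each $v$, and each assignment of the wrong parity to the edges at $v$, it contains the clause excluding that assignment. A clause is written as the inequality stating that its literals, of the form $x_e$ or $1-x_e$, sum to at least $1$.
\end{definition}

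The feasible points in the next proof are of a familiar kind \cite{BGH,DD,DGGM}. They are built from Urquhart's critical assignments \cite{Urq}.

\begin{thm}\label{thm:ts}
If $G$ is connected, every $\SP$ refutation of $\TS(G,\omega)$ has length at least $|E|-|V|+1$.
\end{thm}

\begin{proof}
Let $\C$ be the cycle space of $G$, that is, the space of edge sets having even degree at every vertex. It is defined by $|V|$ equations that sum to zero, so $\dim\C\ge|E|-|V|+1$. By Lemma \ref{lem:parity} it suffices to show that each nonempty $S\in\C$ is fractional.

Pick a vertex $r$ that meets $S$. Some $0/1$ assignment satisfies the equation of every vertex other than $r$: take a spanning tree rooted at $r$, set the edges outside it to $0$, and determine the tree edges from the leaves upwards. Now change the values on $S$ to $1/2$. A vertex that meets $S$ meets it in at least two edges, so each of its clauses has two literals of value $1/2$ and is satisfied. Every other vertex differs from $r$ and keeps its values, so its clauses remain satisfied.
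\end{proof}

The $n\times n$ grid $H_n$ has $n^2$ vertices and $2n(n-1)$ edges, and $K_n$ has $\binom n2$ edges.

\begin{cor}\label{cor:ts}
Every $\SP$ refutation of $\TS(H_n,\omega)$ has length at least $(n-1)^2$. Every $\SP$ refutation of $\TS(K_n,\omega)$ has length at least $\binom{n-1}2$.
\end{cor}

\subsection{Lower bound for the Linear Ordering Principle}

\begin{definition}
$\LOP_n$ has a variable $P_{i,j}$ for all distinct $i,j\in[n]$. For distinct indices $i,j,k$, its constraints are
\[
P_{i,j}+P_{j,i}=1,\qquad P_{i,k}-P_{i,j}-P_{j,k}\ge-1,\qquad\sum_{h\ne j}P_{h,j}\ge1.
\]
\end{definition}

\begin{thm}\label{thm:lop}
For $n\ge3$, every $\SP$ refutation of $\LOP_n$ has length at least $n-3$.
\end{thm}

\begin{proof}
For $U\subseteq[n-2]$ of even size, let $S_U$ be the set of those $P_{i,j}$ with exactly one of $i,j$ in $U$. These sets form a space of dimension $n-3$. Given $U\ne\emptyset$, set $S_U$ to $1/2$, and set every other $P_{i,j}$ to $1$ if $i<j$ and to $0$ if $i>j$.

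The first constraint is clear. In the second, either all three values come from the order of $[n]$, or two of them equal $1/2$, and in both cases it holds. The third holds because $U$ and $[n]\setminus U$ each have at least two elements. So $S_U$ is fractional, and Lemma \ref{lem:parity} applies.
\end{proof}

\section{Conclusions}

The $N$ slabs $0<x_i<1$ cover the feasible points of any unsatisfiable system in $N$ variables. So Fact \ref{fact:cover} alone cannot prove a length bound above $N$, a limitation already noted in \cite{DGGM}. The parity method reaches this limit up to a constant factor for $\SPHP_n$, for $\PHP^{n+d}_n$ with $d$ fixed, and for Tseitin contradictions on grids and complete graphs. To raise the $\Omega(\log n)$ depth bound for the grid towards the $O(\log^2n)$ upper bound of \cite{BFI}, one must use more of the tree than its set of slabs. We also do not know whether the exponent $1/3$ in Theorem \ref{thm:main} can be raised to $1$.

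\end{document}
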